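\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\Pr\left\{#1\right\}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the hitting time theorem for Hamilton cycles in dense host graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reveal the edges of an $n$-vertex graph $\G$ one at a time, in uniformly random order. Johansson proved that if $\G$ has minimum degree at least $(1/2+\e)n$ for a fixed $\e>0$, then with high probability\footnote{That is, with probability $1-o(1)$ as $n\to\infty$; abbreviated \emph{whp}.} the edge which raises the minimum degree to two also completes a Hamilton cycle.

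We give a short proof, consisting of a variant of P\'osa's lemma and two first moment estimates. The main estimate looks at a single edge, the first to arrive after the hitting time. It replaces the sprinkling, sparsification and booster pairs of the earlier proofs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\G=(V,E)$ be a Hamiltonian graph with $|V|=n$ and $|E|=m$. List its edges in uniformly random order as $e_1,\dots,e_m$, and put $\G_t=(V,\{e_1,\dots,e_t\})$. Writing $\delta$ for minimum degree, consider the hitting times
\begin{align*}
\tau_2&=\min\{t:\delta(\G_t)\ge 2\},\\
\tau_H&=\min\{t:\G_t\text{ is Hamiltonian}\}.
\end{align*}
Every ordering has $\tau_H\ge\tau_2$. For the complete host, equality holds whp by the theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Bollob\'as \cite{Bollobas}. The purpose of this note is a simple proof of the following extension.

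\begin{theorem}[Johansson \cite{Johansson}]\label{thm:hit}
Fix $\beta>1/2$. If $\delta(\G)\ge\beta n$, then whp $\tau_H=\tau_2$.
\end{theorem}

Let $\G(p)$ be the subgraph in which the edges of $\G$ appear independently with probability $p$. Krivelevich, Lee and Sudakov \cite{KLS} had earlier proved that $\G(p)$ is whp Hamiltonian when $\delta(\G)\ge n/2$ and $np/\log n$ exceeds a large constant. For $\beta>1/2$, Theorem \ref{thm:hit} reduces the question for every $p$ to one about degrees.

\begin{corollary}\label{cor:p}
Under the hypothesis of Theorem \ref{thm:hit}, every $p=p(n)$ satisfies
\[
\Prob{\G(p)\text{ is Hamiltonian}}=\Prob{\delta(\G(p))\ge2}-o(1).
\]
\end{corollary}

We know of two earlier proofs of Theorem \ref{thm:hit}. Both use P\'osa's rotations \cite{Posa}, and both must deal with the possibility that the endpoints of the rotated paths are nonadjacent in $\G$. Johansson \cite{Johansson} sets aside a random set of edges and exposes it in two rounds, the first to create useful pairs of endpoints and the second to join one of them. Alon and Krivelevich \cite{AK} extract a sparse expander from $\G_{\tau_2}$, and use a union bound over all sparse expanders to find the booster pairs introduced by Montgomery \cite{Montgomery}. Their theorem is more general, as it also gives edge-disjoint Hamilton cycles. Wang \cite{Wang} recently adapted their route to bipartite hosts; for pseudorandom hosts see \cite{AK,JohanssonW,CCIW}. Each of the two proofs needs exponentially small failure probabilities, and a separate study of the vertices of low degree.

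The proof below needs neither. Suppose that the value of an increasing graph parameter is always witnessed by at most $2n$ edges. A new edge can raise the parameter only if it belongs to the witness for the new graph. This is unlikely, because that graph has order $n\log n$ edges and the newest one looks like any other. So whp only $o(n^2)$ edges of $\G$ would raise the parameter if added to $\G_{\tau_2}$. We apply this to the number of endpoints reached by rotations with a given vertex fixed, and find that it usually exceeds $n/2$. A second application, to the length of a longest path, gives the theorem.

Several ingredients have antecedents. Comparing the addition of random edges with the deletion of edges outside a longest path is the colouring argument of Fenner and Frieze \cite{FF}, on which \cite{Johansson} also rests. Our Lemma \ref{lem:few} is a one-edge version of it that is valid at the hitting time. Lichev and Sanhueza-Matamala \cite{LSM} close a Hamilton path using the related fact that one edge barely changes the law of $G_{n,p}$. The goal of reaching more than $n/2$ endpoints comes from Lee and Sudakov \cite{LS}; see also \cite{KLS,Montgomery}. Our expansion estimate adapts the usual spanning tree count for the connectivity of $G_{n,p}$ \cite[Chapter 4]{FK}. The contribution here is to apply the one-edge comparison to the rotations themselves, separately for each fixed vertex.

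Section \ref{sec:model} contains the definitions, and Section \ref{sec:posa} the deterministic lemma on rotations. Section \ref{sec:threshold} locates $\tau_2$ up to a constant factor. Theorem \ref{thm:hit} is proved in Section \ref{sec:hit}. The only result on random graphs that we quote is the classical threshold for minimum degree two in $G_{n,p}$.

Throughout, $\beta=1/2+\e$ is fixed, $\delta(\G)\ge\beta n$, and $n$ is sufficiently large. Logarithms are natural. The length of a path is its number of edges, and $N_G[S]$ is the set of vertices that lie in $S$ or have a $G$-neighbour in $S$.

\section{The random graph model}\label{sec:model}

Give the edges of $\G$ independent uniform labels in $[0,1]$, and order them by increasing label. Let $\G(p)$ consist of the edges with label at most $p$. Each $\G(p)$ is then one of the graphs $\G_t$, so Corollary \ref{cor:p} is immediate from Theorem \ref{thm:hit}.

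Let $f$ be a real function on the spanning subgraphs of $\G$. Call $f$ \emph{certifiable} if
\begin{itemize}
\item $f(G)\le f(G')$ whenever $G\subseteq G'$, and
\item every $G$ has a spanning subgraph $K(G)$ with at most $2n$ edges such that $f(K(G))=f(G)$.
\end{itemize}
An edge $e\in E$ is an \emph{$f$-booster} of $G$ if $f(G+e)>f(G)$. Such an edge is necessarily missing from $G$. Let $b_f(G)$ be the number of $f$-boosters of $G$.

For a first example, let $h(G)=n$ if $G$ is Hamiltonian, and otherwise let $h(G)$ be the length of a longest path in $G$. This function is certifiable: for $K(G)$ take the edges of a Hamilton cycle or of a longest path.

\section{Rotations and fans}\label{sec:posa}

Let $P$ be a path directed from $x$ to $y$, and let $u$ be a vertex of $P$ with a successor $u^+\ne y$. Then $P+yu-uu^+$ is a path from $x$ to $u^+$ on the same vertex set, called a \emph{rotation} of $P$.

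Let $G$ be a spanning subgraph of $\G$. A \emph{fan at $x$} in $G$ is a sequence $P_1,\dots,P_k$ of paths in $G$, with $k\ge1$, such that
\begin{itemize}
\item all the paths start at $x$, and their last vertices are distinct, and
\item each $P_i$ with $i>1$ is a rotation of an earlier path of the sequence.
\end{itemize}
Such search trees of rotations are familiar from algorithms for Hamilton cycles, as in \cite{BFF}. The paths of a fan have a common length $\ell\ge0$, and we define the \emph{value} of the fan as $n\ell+k$. Since $1\le k\le n$, the value ranks fans first by $\ell$ and then by $k$.

Let $f_x(G)$ be the largest value of a fan at $x$ in $G$. A fan remains a fan when edges are added to $G$. It uses at most $\ell+k-1\le2n$ edges, as each rotation brings in at most one new edge. Hence $f_x$ is certifiable.

For each $x$ choose a fan at $x$ of largest value, and let $S_x=S_x(G)$ be the set of last vertices of its paths. Part (i) of the next lemma is P\'osa's lemma \cite{Posa}, adapted to fans.

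\begin{lemma}\label{lem:fan}
For every spanning subgraph $G$ of $\G$ and every vertex $x$,
\begin{enumerate}
\item[(i)] $|N_G[S_x]|<3|S_x|$;
\item[(ii)] if $|S_x|\le n/2$, then $b_{f_x}(G)\ge\e n|S_x|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_k$ be the chosen fan, let $y_i$ be the last vertex of $P_i$, and write $S=S_x$. Let $Z_i$ be the set of vertices of $P_i$ whose successor on $P_i$ belongs to $S$. Then $|Z_i|\le|S|$, and
\begin{equation}\label{eq:key}
\text{every edge $y_iu$ of $\G$ with $u\notin Z_i$ is an $f_x$-booster of $G$.}
\end{equation}
Indeed, if $u$ is not on $P_i$, then $y_iu$ extends $P_i$ to a longer path from $x$. If $u$ is on $P_i$, then its successor $u^+$ is outside $S$, so the rotation $P_i+y_iu-uu^+$ can be appended to the fan.

(i) No edge of $G$ is a booster, so by \eqref{eq:key} all $G$-neighbours of $y_i$ lie in $Z_i\subseteq N_{P_i}[S]$. Now consider a rotation $P'=P+yu-uu^+$ with both $P$ and $P'$ in the fan. We have $y,u^+\in S$, so both ends of the new edge $yu$ are already in $N_P[S]$. Thus $N_{P'}[S]\subseteq N_P[S]$. By induction $N_{P_i}[S]\subseteq N_{P_1}[S]$ for all $i$, and therefore $N_G[S]\subseteq N_{P_1}[S]$. Every vertex of $S$ has at most two neighbours on $P_1$, and $y_1$ has at most one, so $|N_{P_1}[S]|<3|S|$.

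(ii) By \eqref{eq:key}, each vertex of $S$ is incident with at least $\beta n-|S|\ge\e n$ boosters. This counts each booster at most twice.
\end{proof}

\section{The threshold}\label{sec:threshold}

Set $p=(\log n)/n$ and $T=(n\log n)/5$. The following standard bounds, also used in \cite{AK}, are all we need to know about the size of $\tau_2$.

\begin{lemma}\label{lem:window}
Whp $\G(p)\subseteq\G_{\tau_2}\subseteq\G(2p)$ and $\tau_2\ge T$.
\end{lemma}

\begin{proof}
If $nq-\log n-\log\log n\to-\infty$, then whp $\delta(G_{n,q})\le1$ (Erd\H{o}s and R\'enyi \cite{ER}; see also \cite{FK}). As $\G(p)$ can be realised as a spanning subgraph of $G_{n,p}$, whp $\delta(\G(p))\le1$. On the other hand,
\[
\Prob{\delta(\G(2p))\le1}\le n(1+2pn)(1-2p)^{\beta n-1}=O(n^{-2\e}\log n).
\]
This gives the two inclusions. The number of edges of $\G(p)$ is binomial with mean $mp\ge(n\log n)/4$, so by Chebyshev's inequality it is whp at least $T$.
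\end{proof}

\section{Proof of Theorem \ref{thm:hit}}\label{sec:hit}

Let $\alpha=\e/6$. We deduce the theorem from two estimates, which are proved in Sections \ref{sec:few} and \ref{sec:expansion}.

\begin{lemma}\label{lem:few}
Uniformly over all certifiable $f$, we have $\E{b_f(\G_{\tau_2})}=o(n^2)$.
\end{lemma}

\begin{lemma}\label{lem:expansion}
Whp, every $S\subseteq V$ with $|S|\le\alpha n$ has $|N_{\G_{\tau_2}}[S]|\ge3|S|$.
\end{lemma}

Write $G=\G_{\tau_2}$. By Lemmas \ref{lem:fan}(i) and \ref{lem:expansion}, whp
\begin{equation}\label{eq:large}
|S_x|>\alpha n\quad\text{for every }x\in V.
\end{equation}
Lemma \ref{lem:few} gives $\E{\sum_xb_{f_x}(G)}=o(n^3)$ and $\E{b_h(G)}=o(n^2)$. So by Markov's inequality, whp
\begin{align}
\sum_{x\in V}b_{f_x}(G)&<\alpha^2\e n^3/4,\label{eq:fans}\\
b_h(G)&<\alpha\e n^2/4.\label{eq:paths}
\end{align}
We show that \eqref{eq:large}, \eqref{eq:fans} and \eqref{eq:paths} force $G$ to be Hamiltonian.

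Call $x$ \emph{rich} if $|S_x|>n/2$. A vertex $x$ that is not rich has $b_{f_x}(G)\ge\alpha\e n^2/2$, by Lemma \ref{lem:fan}(ii) and \eqref{eq:large}. By \eqref{eq:fans} there are fewer than $\alpha n/2$ such vertices. Using \eqref{eq:large} again, we see that
\begin{equation}\label{eq:rich}
\text{for every $w\in V$, the set $S_w$ contains at least $\alpha n/2$ rich vertices.}
\end{equation}
The component of any vertex $w$ contains $S_w$, hence a rich vertex $x$, hence $S_x$. So every component has more than $n/2$ vertices, and $G$ is connected.

Suppose that $G$ is not Hamiltonian. If a vertex is an end of a longest path of $G$, then the fan chosen at that vertex consists of longest paths of $G$. Let $w$ be such a vertex; then every $x\in S_w$ is one too. If $x\in S_w$ is rich, then at least $\beta n+n/2-n=\e n$ vertices $y\in S_x$ are adjacent to $x$ in $\G$. For each of them, the edge $xy$ closes a longest path of $G$ into a cycle. Either this is a Hamilton cycle, or by connectivity some edge of $G$ leaves it, which yields a longer path. In both cases $xy$ is an $h$-booster. By \eqref{eq:rich},
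\[
b_h(G)\ge\frac12\cdot\frac{\alpha n}{2}\cdot\e n,
\]
contradicting \eqref{eq:paths}. Hence $\G_{\tau_2}$ is Hamiltonian whp. \qed

\subsection{Few boosters: Proof of Lemma \ref{lem:few}}\label{sec:few}

Fix $f$, together with a choice of $K(G)$ for every $G$. Since $\delta(\G)\ge3$, we always have $\tau_2<m$. Let $\cA$ be the event that $e_{\tau_2+1}$ is an $f$-booster of $\G_{\tau_2}$ and shares no vertex with $e_{\tau_2}$. Given the process up to time $\tau_2$, the next edge is uniform among the remaining edges, and at most $2n$ of these meet $e_{\tau_2}$. Therefore
\begin{equation}\label{eq:forward}
\E{b_f(\G_{\tau_2})}\le2n+m\Prob{\cA}.
\end{equation}

To bound $\Prob{\cA}$, define for $1\le t<m$ the event
\[
\cC_t=\{\delta(\G_{t+1})\ge2\text{ and }\delta(\G_{t+1}-e_t)<2\}.
\]
Interchanging $e_t$ and $e_{t+1}$ turns $\cC_t$ into the event $\{\tau_2=t+1\}$. The two events thus have equal probability, and $\sum_t\Prob{\cC_t}\le1$.

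Suppose that $\cA$ holds and $\tau_2=t$. Some end of $e_t$ has degree exactly two in $\G_t$, and $e_{t+1}$ misses this vertex, so $\cC_t$ holds. Moreover $e_{t+1}\in K(\G_{t+1})$, for otherwise $K(\G_{t+1})\subseteq\G_t$, which would give $f(\G_{t+1})\le f(\G_t)$.

Now condition on the graph $\G_{t+1}$ and the edge $e_t$, but on nothing else. This determines $K(\G_{t+1})$ and whether $\cC_t$ holds, and it leaves $e_{t+1}$ uniform among the $t$ edges of $\G_{t+1}-e_t$. Hence
\[
\Prob{\cA\text{ and }\tau_2=t}\le\Prob{\cC_t\text{ and }e_{t+1}\in K(\G_{t+1})}\le\frac{2n}{t}\Prob{\cC_t}.
\]
Summing over $t\ge T$ gives
\[
\Prob{\cA}\le\Prob{\tau_2<T}+\frac{2n}{T}.
\]
The right side does not involve $f$, and it is $o(1)$ by Lemma \ref{lem:window}. Substituting in \eqref{eq:forward} proves the lemma. \qed

\subsection{Expansion: Proof of Lemma \ref{lem:expansion}}\label{sec:expansion}

Write $G=\G_{\tau_2}$. By Lemma \ref{lem:window}, it suffices to bound the probability that $\G(p)\subseteq G\subseteq\G(2p)$ and some set violates the lemma. On this event let $S$ be a smallest violating set, and put $U=N_G[S]$, $s=|S|$ and $u=|U|$. Then $s\le u<3s$, and $2\le s\le\alpha n$ because $\delta(G)\ge2$.

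The graph $G[U]$ is connected. Otherwise, split $U$ into nonempty parts $U_1,U_2$ with no edge of $G$ between them. Every vertex of $U$ is in $S$ or adjacent to $S$, so both parts meet $S$. Also $N_G[S\cap U_i]\subseteq U_i$. The minimality of $S$ now gives $|U_i|\ge3|S\cap U_i|$ for $i=1,2$, contradicting $u<3s$.

It follows that $\G(2p)$ contains a tree with vertex set $U$, while $\G(p)$ has no edge between $S$ and $V\setminus U$. For fixed sets $S\subseteq U$ these two events depend on disjoint sets of labels, so they are independent. By Cayley's formula the first has probability at most $u^{u-2}(2p)^{u-1}$. The host has at least $s(\beta n-3\alpha n)=(1+\e)sn/2$ edges between $S$ and $V\setminus U$, so the second has probability at most $n^{-(1+\e)s/2}$.

Given $s$ and $u$, there are at most $\binom nu2^u$ choices for $(S,U)$, and
\[
\binom nu2^u\,u^{u-2}(2p)^{u-1}\le\frac{(4enp)^u}{2pu^2}\le\frac{n}{u^2}(11\log n)^{3s}.
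\]
As $\sum_{u\ge2}u^{-2}<1$, the probability in question is at most
\[
n\sum_{s\ge2}\left(\frac{(11\log n)^3}{n^{(1+\e)/2}}\right)^s=O(n^{-\e}\log^6n)=o(1).
\]
This proves the lemma, and completes the proof of Theorem \ref{thm:hit}. \qed

\end{document}
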